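# Exact spectrum of the measurement record of an atom in a locally monitored 1D lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the power spectrum of the homodyne signal obtained by probing one site of an $N$-site tight-binding chain with strength $k$. Its zero-frequency value is found in closed form for every $N$, $k$ and probed site. For the middle site we derive the large-$N$ spectrum on the whole frequency axis at any fixed $k$, and for an incommensurate site we derive its two low-frequency scaling forms. Ballistic resonances occur at every $k$, but their height falls as $1/N$. The spectrum of a long chain is instead dominated by a central peak of finite height and width $\propto N^{-3}$, with $\omega^{-1/2}$ wings.

## I. Introduction

A continuously probed quantum system is driven by the same noise that appears in the detector signal [1]. The spectrum of this signal therefore records the competition between coherent motion and back-action. For a two-level system it is known exactly [2].

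Blattmann and Mølmer [3] studied the spectrum for a particle hopping with amplitude $J$ on $N$ sites, one of which is probed with strength $k$. From simulations and perturbative arguments they identified three regimes. At $k=0.1J$ they found Bohr lines, the lowest at a frequency $\propto1/N^2$. At $k=J$ they found a dominant peak at a frequency $\propto1/N$, which they attributed to ballistic wave packets. For $k\gg J$ they found an approximately Lorentzian Zeno peak with rate $4J^2/k$. A recent sequel treats the selection of symmetry sectors for several particles [4].

Analytical results exist for related problems. Dolgirev et al. solved the averaged dynamics of an infinite chain with one dephased site [5]. Kinetic limits are known for infinite harmonic chains with a point thermostat [6], and relaxation times $\propto N^3$ are familiar from boundary dissipation [7]. For a finite system with one absorbing state, Thiel, Kessler and Barkai proved that the mean decay time is quantized and expressed the higher moments through complex poles [8]. Smilansky and Schanz obtained delay-time distributions of quantum graphs, including a T-junction, and traced their algebraic tails to narrow resonances [9]. We use the ideas of Refs. [8,9] below. None of these works determines the record spectrum of the finite chain.

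In this article we derive that spectrum without expanding in $k/J$. We prove the $1/N$ law of Ref. [3], find its coefficient and line shape, and show that it holds at every fixed $k$. We also show that neither the $1/N^2$ lines nor a single Lorentzian describes the low-frequency spectrum of a long chain. The same method treats a generic probed site, for which Ref. [3] only anticipated further interference effects.

Section II defines the model, Sec. III presents the results, and Sec. IV concludes. The derivations are in the appendices.

## II. The model

### A. The system

We set $\hbar=1$ and take

$$H=-J\sum_{j=1}^{N-1}\big(|j+1\rangle\langle j|+|j\rangle\langle j+1|\big),\qquad J>0. \tag{1}$$

Changing the sign of every second basis state gives the convention of Ref. [3]. The probed observable is $\Pi=|n\rangle\langle n|$. We write

$$L=N+1,\qquad \ell_1=n,\qquad \ell_2=L-n,\qquad g=\gcd(n,L).$$

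The eigenstate of energy $e_\mu=-2J\cos(\pi\mu/L)$ has weight $p_\mu=(2/L)\sin^2(\pi\mu n/L)$ on the probed site. The states with $p_\mu\ne0$ span the *bright subspace*, of dimension $D=L-g$. The other states never affect the signal, so we work in this subspace. For the middle site, $N$ is odd, $D=\ell_1=\ell_2=g=L/2$, and $p_\mu=1/D$.

The inverse of the local resolvent has the form

$$M(E)=\Big(\sum_\mu\frac{p_\mu}{E-e_\mu}\Big)^{-1}=E-\langle n|H|n\rangle-\sum_{l=1}^{D-1}\frac{c_l}{E-\epsilon_l},\qquad c_l>0. \tag{2}$$

Put $E=-2J\cos q$, with group velocity $v=2J\sin q$. Matching sine waves on the two sides of site $n$ gives

$$M(E)=-\frac v2\,(\cot q\ell_1+\cot q\ell_2). \tag{3}$$

### B. Conditioned dynamics

For unit detection efficiency, the signal $I$ and the conditioned state obey [1,3]

$$I\,dt=\langle\Pi\rangle dt+\frac{dW}{\sqrt{8k}},\qquad d\rho=\mathcal L\rho\,dt+\sqrt{2k}\,\big(\{\Pi,\rho\}-2\langle\Pi\rangle\rho\big)dW, \tag{4}$$

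where $\mathcal L\rho=-i[H,\rho]-k[\Pi,[\Pi,\rho]]$. The stationary signal correlation is [1,3]

$$\overline{I(0)I(t)}=\frac{\delta(t)}{8k}+\frac12\,\mathrm{tr}\big[\Pi\,e^{\mathcal L|t|}\{\Pi,\rho_{\rm ss}\}\big]. \tag{5}$$

Here $\rho_{\rm ss}=1/D$ (Appendix A). The last term is thus $Q(|t|)/D$, with $Q(t)=\mathrm{tr}[\Pi e^{\mathcal Lt}\Pi]$. After the mean signal is subtracted, the power spectrum is $[1+R(\omega)]/16\pi k$, where

$$R(\omega)=\frac{16k}{D}\,\mathrm{Re}\int_0^\infty dt\,e^{-i\omega t}\Big[Q(t)-\frac1D\Big]. \tag{6}$$

So $R$ is the excess spectrum in units of the shot noise. It is even, and we take $\omega\ge0$.

## III. Results

Let $\tilde H=H-ik\Pi$. The function $2k|\langle n|e^{-i\tilde Ht}|n\rangle|^2$ is the probability density of an auxiliary decay time $\tau$ [8]. Let $\phi(s)=\langle e^{-s\tau}\rangle$. Appendix A shows that for $\omega>0$

$$R(\omega)=\frac8D\Big[\mathrm{Re}\,\frac1{1-\phi(i\omega)}-1\Big], \tag{7}$$

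$$1-\phi(i\omega)=\frac1{4\pi k}\int_{-\infty}^\infty dE\,\big[1-S(E-\omega)S^*(E)\big],\qquad S=\frac{ik-M}{ik+M}. \tag{8}$$

At zero frequency the result is elementary:

$$R(0)=\frac8{D^3}\big(A-D^2+k^2B\big),\qquad A=\sum_\mu\frac1{p_\mu},\quad B=\sum_l\frac1{c_l}. \tag{9}$$

Equations (7)–(9) hold for every $k>0$, every finite-dimensional Hamiltonian and every probed rank-one projector. For the chain,

$$A=\frac{L(L^2-g^2)}{6g},\qquad B=\frac1{6J^2}\Big[\ell_1^3+\ell_2^3-Lg^2+\frac{\ell_1\ell_2}L(g^2-1)\Big]. \tag{10}$$

In particular, the middle site gives

$$R(0)=\frac{2k^2}{3J^2}\Big(1-\frac1{D^2}\Big). \tag{11}$$

This stays finite as $N\to\infty$, although the mean population of the probed site vanishes.

### A. Weak measurement regime

Fix $N$ and a Bohr frequency $\omega_0>0$, put $\omega=\omega_0+k\nu$, and let $k\to0$. Then (Appendix B)

$$\phi(i\omega)\to\sum_{e_{\mu'}-e_\mu=\omega_0}\frac{2p_\mu p_{\mu'}}{p_\mu+p_{\mu'}+i\nu}. \tag{12}$$

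With Eq. (7), this extends the nondegenerate line shape of Ref. [3] to degenerate transitions. Suppose the middle site is probed and $m$ bright transitions share the frequency $\omega_0$. The line is then a Lorentzian of half width $2k(D-m)/D^2$ and height $8m/[D(D-m)]$. For $D=2$ the height is 4, the Korotkov–Averin value [2].

### B. Strong measurement regime

Our main result concerns the opposite order of limits. *Probe the middle site, fix any $k>0$, and let $N\to\infty$ along any sequence of frequencies $\omega=\omega_N$. Put $\Omega=\omega D/2\pi J$. Then*

$$R(\omega)=\frac{2k^2}{3J^2}\,\Lambda\Big(\frac{kD^3\omega}{8J^2}\Big)[1+o(1)]\qquad\text{if }\Omega\to0, \tag{13}$$

$$R(\omega)=\frac8D\Big[\mathrm{Re}\frac1{\Psi(\Omega)}-1+o(1)\Big]\qquad\text{if }\Omega\text{ has a limit in }(0,\infty), \tag{14}$$

$$R(\omega)=\frac8D\Big[\mathrm{Re}\frac1{1-\phi_\infty(i\omega)}-1+o(1)\Big]\qquad\text{if }\Omega\to\infty. \tag{15}$$

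Every sequence has a subsequence of one of these types, so no frequency range is omitted. The three functions are

$$\Lambda(\nu)=6\,\mathrm{Re}\sum_{l\ge1}\frac1{\pi^2l^2+i\nu}=3\,\mathrm{Re}\,\frac{\sqrt{i\nu}\coth\sqrt{i\nu}-1}{i\nu}, \tag{16}$$

$$\Psi(\Omega)=\frac1\pi\int_0^\pi\frac{v^2\,dq}{v^2+k^2-2ikv\cot(\pi\Omega/\sin q)}, \tag{17}$$

$$\phi_\infty(i\omega)=\frac k\pi\int dE\,G_\infty(E-\omega)G_\infty^*(E),\qquad G_\infty=\frac1{ik+\sqrt{E^2-4J^2}}. \tag{18}$$

The last square root equals $iv$ inside the band and has the sign of $E$ outside it. Equation (18) describes the infinite chain, cf. Ref. [5].

**The central peak.** Since $\Lambda(0)=1$, Eq. (13) describes a peak of height $2k^2/3J^2$ and width of order $J^2/kN^3$. It is the only feature that stays comparable to the shot noise. For large $\nu$ one has $\Lambda\simeq3/\sqrt{2\nu}$, so its wings are

$$R(\omega)\simeq\frac{4k^{3/2}}{JD^{3/2}\sqrt\omega},\qquad N^{-3}\ll\omega/J\ll N^{-1}. \tag{19}$$

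This window contains the lowest Bohr frequencies, $\omega\propto N^{-2}$, and the relative error in Eq. (19) tends to zero. The $1/N^2$ lines seen in Ref. [3] therefore lose all contrast in a sufficiently long chain, however small the fixed $k$ is.

**The ballistic resonances.** Let $r_0=(2J-k)/(2J+k)$ and $\Psi_0=\pi^{-1}\int_0^\pi v^2(v+k)^{-2}dq$. For large $\Omega$,

$$\mathrm{Re}\frac1\Psi=\frac1{\Psi_0}+\frac{32kJ^3}{\pi(2J+k)^4\Psi_0^2}\sum_{m\ge1}\frac{r_0^{2m-2}}{\sqrt{m\Omega}}\cos\Big(2\pi m\Omega+\frac\pi4\Big)+o(\Omega^{-1/2}). \tag{20}$$

The sum is $\Omega^{-1/2}$ times a nonconstant function of period one, so at large $\Omega$ every period contains a maximum. The convergence in Eq. (14) is locally uniform, and these maxima therefore appear in all sufficiently long chains. For **every** $k>0$ there is thus a sequence of resonances with asymptotic period

$$\Delta\omega=\frac{4\pi J}{N+1}. \tag{21}$$

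The resonance near $\Omega=1$ has a simple shape when $\tilde k=\min(k,4J^2/k)$ is small. At fixed $\xi=\pi J(\Omega-1)/\tilde k$,

$$\mathrm{Re}\frac1\Psi=\begin{cases}1+h+o(h),&k\to0,\\[2pt] \dfrac{k^2}{2J^2}\,[1+2h+o(h)],&k\to\infty,\end{cases}\qquad h=\sqrt{\frac{2\tilde k}{\pi J}}\;\mathrm{Re}\frac1{\sqrt{i-\xi}}. \tag{22}$$

This asymmetric line has its maximum at $\xi=-1/\sqrt3$, that is, at

$$\omega\simeq\frac{4\pi J}{N+1}\Big(1-\frac{\tilde k}{\sqrt3\,\pi J}\Big). \tag{23}$$

### C. Probing of a generic site

Let $n/L$ tend to an irrational number at fixed $k$. If $\omega L$ has a positive finite limit, Eq. (14) holds with

$$\Psi=\frac1\pi\int_0^\pi dq\,\frac a{2\eta b}\Big[1-\frac a{\sqrt{a^2+4b(b-1)}}\Big], \tag{24}$$

$$\eta=\frac kv,\quad T_j=\tanh\frac{s\ell_j}v,\quad a=T_1+T_2+2\eta T_1T_2,\quad b=(1+\eta T_1)(1+\eta T_2).$$

The integrand is continued from real $s>0$, where the root is positive, to $s=i\omega$. It includes all interference between paths that traverse the two arms in different orders.

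Suppose also that $g$ is constant along the sequence. For bounded $\omega L^3$, the central peak is

$$R(\omega)=\frac4{3g}\,\Lambda\Big(\frac{L^3\omega}{4kg^2}\Big)+\frac{4k^2}{3J^2}\sum_{j=1,2}\frac{\ell_j^3}{L^3}\,\Lambda\Big(\frac{k\ell_j^3\omega}{4J^2}\Big)+o(1). \tag{25}$$

The last two terms come from slow band-edge waves trapped in either arm. The first comes from eigenstates that almost have a node at site $n$. Its height does not depend on $k$ and is fixed by the integer $\gcd(n,N+1)$.

### D. Zeno regime

At fixed $N$, let $k\to\infty$ with $k\omega>0$ fixed. Then (Appendix B)

$$R(\omega)\simeq\frac{16k}D\,\mathrm{Re}\Big[i\omega\Big(1+\sum_l\frac{\kappa_l}{i\omega+\kappa_l}\Big)\Big]^{-1},\qquad\kappa_l=\frac{2c_l}k. \tag{26}$$

This is the spectrum of classical jumps between the probed site and the modes of the arms, in line with the general theory of strong monitoring [10]. For the middle site,

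$$1+\sum_l\frac{\kappa_l}{i\omega+\kappa_l}=1+D-D\tanh\alpha\coth D\alpha,\qquad\sinh^2\alpha=\frac{i\omega kD}{8J^2}. \tag{27}$$

For $\omega\gg J^2/kD$ this approaches $1+4J^2/i\omega k$, which reproduces the escape rate $4J^2/k$ of Ref. [3]. A single exponential with that rate would, however, give $R(0)=4k^2(D-1)/J^2D^2$. The exact height (11) is $(N+3)/12$ times this value. The factor happens to equal one for $N=9$, the size displayed in Ref. [3], but it grows without bound.

## IV. Conclusion and Outlook

We have obtained the zero-frequency noise of a locally probed chain exactly, and its large-$N$ spectrum at arbitrary fixed probing strength. Resolved Bohr lines belong to the limit $k\to0$ at fixed length. At fixed $k$, a long chain probed in the middle shows a central peak, an $\omega^{-1/2}$ continuum and ballistic resonances.

The results extend to $N_f$ free fermions in the bright modes, and hence to the XX spin chain. One-body operators evolve under the single-particle generator [5]. In the maximally mixed state, unitary invariance makes their covariance proportional to $\mathrm{tr}XY-\mathrm{tr}X\,\mathrm{tr}Y/D$. Fixing the constant with $X=Y=\Pi$ shows that $R$ is multiplied by $N_f(D-N_f)/(D-1)$. At finite filling, the ballistic resonances therefore remain comparable to the shot noise.

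We have not derived convergence rates, the crossovers in which $k$ scales with $N$, or the stationary distribution of the conditioned state. The large-$N$ line shapes at other rational positions are also left open, although Eqs. (7)–(10) hold there.

## Appendix A: Derivation of the exact spectrum

**Stationary state.** In the Hilbert–Schmidt product, $\mathrm{Re}\langle X,\mathcal LX\rangle=-k\|[\Pi,X]\|^2$, so $e^{\mathcal Lt}$ is a contraction. Suppose $\mathcal LX=i\lambda X$ with $\lambda$ real. Then $[\Pi,X]=0$, so $X|n\rangle=x|n\rangle$ and

$$Xe^{-iHt}|n\rangle=xe^{-i\lambda t}e^{-iHt}|n\rangle.$$

Since $X$ has finitely many eigenvalues, $x\lambda=0$. The vectors $e^{-iHt}|n\rangle$ span the bright subspace, so $X$ is a multiple of the identity. Every state therefore relaxes exponentially to $1/D$.

A real eigenvalue of $\tilde H$ would require a bright eigenstate of $H$ that vanishes at $n$. All eigenvalues of $\tilde H$ thus lie in the lower half plane. The density of $\tau$ equals $-\partial_t\|e^{-i\tilde Ht}|n\rangle\|^2$ and is normalized.

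**Equations (7) and (8).** Write $\mathcal L\rho=-i(\tilde H\rho-\rho\tilde H^\dagger)+2k\langle n|\rho|n\rangle\Pi$. Duhamel's formula gives the renewal equation

$$2k\hat Q=\phi+2k\phi\hat Q$$

for the Laplace transform $\hat Q$. Because $\tau$ has a density, $|\phi(i\omega)|<1$ for $\omega>0$. The transform of the constant $1/D$ is imaginary at $s=i\omega$, and Eq. (7) follows.

Next, $G(E)=\langle n|(E-\tilde H)^{-1}|n\rangle=1/(M+ik)=(1+S)/2ik$. Parseval's theorem gives

$$\phi(i\omega)=\frac k\pi\int dE\,G(E-\omega)G^*(E). \tag{A1}$$

With $S_-=S(E-\omega)$, use

$$(1+S_-)(1+S^*)=(1+S_-)+(1+S^*)-(1-S_-S^*).$$

The function $G$ is analytic in the upper half plane and behaves as $1/E$, so its symmetric integral is $-i\pi$. Each of the first two terms therefore integrates to $2\pi k$. This proves Eq. (8).

**Equation (9).** Write $M=k\tan\chi$, so that $S=e^{2i\chi}$. The phase $\chi$ increases by $\pi D$ along the real axis. Differentiating Eq. (8) gives $\langle\tau\rangle=D/2k$, the result of Ref. [8]. For the second moment, use Parseval's theorem and change variable on each of the $D$ branches of $M$:

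$$\langle\tau^2\rangle=\frac k\pi\int|G'|^2dE=\frac k\pi\int\frac{W(y)\,dy}{(y^2+k^2)^2},\qquad W(y)=\sum_{M(E)=y}M'(E). \tag{A2}$$

The key point is that $W$ is a quadratic polynomial. It is the sum of the residues of $M'^2/(M-y)$ at the roots of $M=y$. This function behaves as $1/E$ at infinity, so

$$W(y)=1-\sum_l\mathrm{Res}_{\epsilon_l}\sum_{j\ge0}y^j\frac{M'^2}{M^{j+1}}.$$

The $j$th term is $O((E-\epsilon_l)^{j-3})$, so only $j\le2$ contributes. The residue for $j=2$ is $-1/c_l$. Also $W(0)=\sum_\mu M'(e_\mu)=A$. The even part of $W$ is therefore $A+By^2$, and

$$\langle\tau^2\rangle=\frac A{2k^2}+\frac B2. \tag{A3}$$

The limit $\omega\to0$ of Eq. (7) is $(8/D)[\langle\tau^2\rangle/2\langle\tau\rangle^2-1]$, which gives Eq. (9).

**Equation (10).** We use $\sum_{l=1}^{m-1}\csc^2(\pi l/m)=(m^2-1)/3$. The residues $\mu n \bmod L$ of the bright states take each nonzero multiple of $g$ exactly $g$ times. This gives $A$.

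By Eq. (3), arm $j$ has poles at $q=\pi l/\ell_j$, with $c=2J^2\sin^2q/\ell_j$. The poles at $q=\pi l/g$ belong to both arms, and their residues add. Hence

$$6J^2B=\sum_j\ell_j(\ell_j^2-g^2)+\frac{\ell_1\ell_2}{L}(g^2-1).$$

**Independent checks.** For $D=2$, Eq. (A3) reproduces the two-level variance in Ref. [8].

It also proves two formulas that Kessler, Barkai and Ziegler guessed and verified numerically [11]. Projective measurements of $\Pi$ at Poisson rate $k$ average to the same generator $\mathcal L$. Their successes form a renewal process with density $kQ$, so the first return time has the transform $k\hat Q/(1+k\hat Q)=\phi/(2-\phi)$. Its second moment is $(A+D^2)/k^2+B$. By a relation proved in Ref. [11], the mean square number of attempts is $k^2$ times this moment minus $D$.

On a ring of $L$ sites, $p_\mu=2/L$, except that $p_\mu=1/L$ for nondegenerate levels. The residues are $c_l=(8J^2/L)\sin^2(\pi l/L)$ with $l$ odd. The mean square number of attempts is then

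$$\frac{2L^2+3L-1}4+\frac{k^2L(L^2-1)}{48J^2}\quad(L\text{ odd}),\qquad\frac{L(L+4)}2+\frac{k^2L^3}{32J^2}\quad(L\text{ even}).$$

These are the return formulas of Ref. [11].

## Appendix B: Derivation of the weak and Zeno limits

For small or large $k$, the poles $\lambda_\mu$ of $G$ are simple. Let $Z_\mu$ be their residues and $\Gamma_{\mu\mu'}=i(\lambda_\mu-\lambda_{\mu'}^*)$. Then

$$\phi(s)=2k\sum_{\mu\mu'}\frac{Z_\mu Z_{\mu'}^*}{s+\Gamma_{\mu\mu'}},\qquad 1-\phi(s)=2k\sum_{\mu\mu'}\frac{s\,Z_\mu Z_{\mu'}^*}{\Gamma_{\mu\mu'}(s+\Gamma_{\mu\mu'})}. \tag{B1}$$

For $k\to0$, the equation $M=-ik$ gives $\lambda_\mu=e_\mu-ikp_\mu+O(k^2)$ and $Z_\mu=p_\mu+O(k)$. Only resonant terms survive in the first sum, which proves Eq. (12). Its modulus is at most the sum of $(p_\mu+p_{\mu'})/2$ over resonant pairs. This is less than one, because the highest level never occurs as $\mu$. The limit can therefore be inserted into Eq. (7).

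For $k\to\infty$, one pole is $-ik+O(1)$, with $Z\to1$. The others are $\epsilon_l-ic_l/k+O(k^{-2})$, with $Z\simeq-c_l/k^2$. For $s\propto1/k$, the diagonal terms of the second sum give

$$1-\phi(s)\simeq\frac s{2k}\Big[1+\sum_l\frac{\kappa_l}{s+\kappa_l}\Big].$$

The off-diagonal terms are smaller by $O(k^{-2})$. This proves Eq. (26). Equation (27) follows from $c_l=(4J^2/D)\sin^2(\pi l/D)$ and the identity

$$\sum_{l=0}^{D-1}\frac1{\sin^2(\pi l/D)+\sinh^2\alpha}=\frac{D\coth D\alpha}{\sinh\alpha\cosh\alpha}.$$

## Appendix C: Derivation of the ballistic spectrum

### 1. Phase averaging

Inside the band, put $z_j=e^{2iq\ell_j}$, $\zeta_j=(1+z_j)/(1-z_j)$ and $\sigma=\zeta_1+\zeta_2$. Equation (3) gives

$$S=\frac{2\eta-\sigma}{2\eta+\sigma}. \tag{C1}$$

This function is analytic and bounded by one for $|z_j|<1$. On the torus $|z_j|=1$ it is continuous except at $(1,1)$.

Let $\omega L$ have a positive finite limit. Energies outside the band contribute $O(\omega)$ to Eq. (8). Indeed, the integrand is bounded both by 2 and by $2[\chi(E)-\chi(E-\omega)]$, and $\chi$ varies by less than $\pi/2$ on either side of the band.

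Inside the band, the shift $E\to E-\omega$ multiplies $z_j$ by $e^{-2i\omega\ell_j/v+O(\omega^2L)}$. This holds uniformly away from $q=0,\pi$. Small neighborhoods of these points contribute little, because the integrand is bounded.

If $n/L$ has an irrational limit, then $|m_1\ell_1+m_2\ell_2|\to\infty$ for every nonzero integer pair. Apply the Riemann–Lebesgue lemma to $f(q)z_1^{m_1}z_2^{m_2}$. It shows that under $dq/\pi$ the phases become uniform on the torus and independent of $q$. For the middle site, the same holds for the single phase $z_1=z_2$. The integrand is continuous almost everywhere for the limiting measure, so

$$1-\phi(i\omega)=\frac1\pi\int_0^\pi\psi\,dq+o(1),\qquad\psi=\frac1{4\eta}\big\langle1-\tilde S/S\big\rangle. \tag{C2}$$

The brackets denote the phase average, and the tilde denotes $z_j\to u_jz_j$, with $u_j=e^{-2s\ell_j/v}$ and $s=i\omega$.

In terms of the Taylor coefficients of $S$,

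$$4\eta\psi=\sum|S_{m_1m_2}|^2\,(1-u_1^{m_1}u_2^{m_2}).$$

Thus $\psi$ is analytic for $\mathrm{Re}\,s>0$ and continuous up to the imaginary axis. Since the linear coefficients are nonzero, $\mathrm{Re}\,\psi>0$ for almost every $q$. The limit in Eq. (C2) is therefore nonzero and can be inserted into Eq. (7).

### 2. The middle site

Here $S=-(r+z)/(1+rz)$, with $r=(v-k)/(v+k)$. Summing the geometric series gives

$$\psi=\frac{1-r^2}{4\eta}\,\frac{1-u}{1-r^2u}=\frac1{1+\eta^2+2\eta\coth(sD/v)}. \tag{C3}$$

This proves Eqs. (14) and (17).

### 3. A generic site

Take $s>0$. The phase average has the measure $d\zeta_j/[\pi i(1-\zeta_j^2)]$ on each imaginary axis. The shifted variable $\tilde\zeta_j=(\zeta_j+T_j)/(1+T_j\zeta_j)$ lies in the right half plane when $\mathrm{Re}\,\zeta_j\ge0$. From Eqs. (C1) and (C2),

$$\psi=\Big\langle\frac{\tilde\sigma-\sigma}{(2\eta+\tilde\sigma)(2\eta-\sigma)}\Big\rangle,\qquad\tilde\sigma-\sigma=\sum_j\frac{T_j(1-\zeta_j^2)}{1+T_j\zeta_j}.$$

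Split $\psi=\psi_1+\psi_2$ according to this sum. In $\psi_1$, the factor $1-\zeta_1^2$ cancels the poles of the measure. Closing the $\zeta_1$ contour to the right picks up only the pole at $\zeta_1=2\eta-\zeta_2$. The result is

$$\psi_1=2T_1\Big\langle\frac{1+T_2\zeta_2}{P(\zeta_2)}\Big\rangle,\qquad P(\zeta)=a(1-\zeta^2)+4\eta b_1(1+T_2\zeta),$$

where $b_j=1+\eta T_j$. Using the definition of $P$ to eliminate $1+T_2\zeta_2$, we obtain

$$\psi_1=\frac{T_1}{2\eta b_1}\Big[1-a\int_{-i\infty}^{i\infty}\frac{d\zeta}{\pi i\,P(\zeta)}\Big].$$

The polynomial $P$ has one positive and one negative root. Since $\eta a=2b-b_1-b_2$, its discriminant is $4[a^2+4b(b-1)]$. The integral therefore equals $[a^2+4b(b-1)]^{-1/2}$. Adding $\psi_2$ and using $T_1b_2+T_2b_1=a$ proves Eq. (24).

### 4. Shape of the resonances

Expand Eq. (C3) as

$$\psi=\frac{v^2}{(v+k)^2}-\sum_{m\ge1}f_m(q)\,e^{-2\pi im\Omega/\sin q},\qquad f_m=\frac{4kv^3r^{2m-2}}{(v+k)^4}.$$

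Since $r^2\le e^{-4kv/(2J+k)^2}$, we have $\sup f_m=O(m^{-3})$. Each $f_m$ has a bounded number of monotone pieces, so its variation is also $O(m^{-3})$. Moreover, $(1/\sin q)''\ge1$. Van der Corput's second-derivative estimate then bounds the $m$th integral by $O(m^{-7/2}\Omega^{-1/2})$.

Stationary phase can therefore be applied term by term. The $m$th integral is $f_m(\pi/2)(m\Omega)^{-1/2}e^{-2\pi im\Omega-i\pi/4}+o(\Omega^{-1/2})$. Expanding $1/\Psi$ gives Eq. (20).

For Eq. (22), put $\beta=\pi\Omega/\sin q$. Then

$$1-\psi=\frac{\eta^2\sin\beta-2i\eta\cos\beta}{(1+\eta^2)\sin\beta-2i\eta\cos\beta},\qquad|1-\psi|\le\min\Big(1,\frac{\sqrt5\,\eta}{|\sin\beta|}\Big).$$

Let $k\to0$. Outside a fixed small neighborhood of $q=\pi/2$, we have $|dq|=O(\beta^{-2})\,d\beta$ and $\eta=O(k\beta/J)$. This region contributes $O[(k/J)\ln^2(J/k)]$ to $1-\Psi$.

Inside the neighborhood, put $q=\pi/2+y\sqrt{2k/\pi J}$. Then $1-\psi\to[1+i(\xi+y^2)]^{-1}$, dominated by a constant times $(1+y^2)^{-1}$. Integration gives

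$$1-\Psi\simeq\sqrt{2k/\pi J}\;(i-\xi)^{-1/2},$$

locally uniformly in $\xi$.

For $k\to\infty$, use the identity $\psi(\eta)=\eta^{-2}\psi(1/\eta)$, which follows from Eq. (C3). The same argument then applies with $\tilde k$ in place of $k$. The extra weight $v^2/k^2$ has mean $2J^2/k^2$ and twice that value at $q=\pi/2$. This proves Eq. (22).

Finally, with $\xi=-\cot\vartheta$ one has $\mathrm{Re}(i-\xi)^{-1/2}=\sqrt{\sin\vartheta}\cos(\vartheta/2)$. This is largest at $\vartheta=\pi/3$, which gives Eq. (23).

### 5. High frequencies

Consider the middle site with $\omega D\to\infty$. Pass to a subsequence on which $\omega\to\omega_0\in[0,\infty]$. Both $G$ and $G_\infty$ are bounded by a constant times $(J+|E|)^{-1}$. If $\omega_0=\infty$, both $\phi$ and $\phi_\infty$ therefore tend to zero.

Otherwise, in Eq. (A1) we may discard large $|E|$ and small neighborhoods of $\pm2J$ and $\omega_0\pm2J$. Outside the band, $G\to G_\infty$. Inside it, $G$ is a uniformly convergent power series in $e^{2iqD}$ with constant term $G_\infty$.

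Every other term in Eq. (A1) carries a phase $2D[mq(E-\omega)-m'q(E)]$ with $(m,m')\ne(0,0)$. Divide this phase by $D$, or by $D\omega$ if $\omega_0=0$ and $m=m'$. The quotient converges with its derivatives to a nonconstant analytic function. Integration by parts away from the finitely many stationary points shows that the term vanishes. Thus $\phi-\phi_\infty\to0$.

Finally, $k|G_\infty|^2\le-\mathrm{Im}\,G_\infty$, with strict inequality inside the band, and the right side integrates to $\pi$. Hence $|\phi_\infty(i\omega)|\le\phi_\infty(0)<1$, and Eq. (15) follows.

## Appendix D: Derivation of the central peak

### 1. Reduction to narrow resonances

The case $\omega=0$ follows from Eq. (9), so take $\omega>0$. Write $\nabla f(E)=f(E)-f(E-\omega)$, and let $\|\cdot\|$ be the $L^2$ norm. Since $|S|=1$, Eq. (8) gives

$$\mathrm{Re}[1-\phi(i\omega)]=\frac{\|\nabla S\|^2}{8\pi k}. \tag{D1}$$

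We use $\|\nabla f\|\le2\|f\|$ and $\|\nabla f\|\le\omega\|f'\|$. The second bound holds because $\nabla f/\omega$ is a moving average of $f'$. An isolated resonance $S_\gamma=(E-i\gamma)/(E+i\gamma)$ has

$$\|S_\gamma'\|^2=\frac{2\pi}\gamma,\qquad\|\nabla S_\gamma\|^2=\frac{8\pi\gamma\omega^2}{\omega^2+4\gamma^2}.$$

For suitable sets of widths $\gamma$, we prove below that

$$\|\nabla S\|^2\simeq\sum_\gamma\|\nabla S_\gamma\|^2,\qquad1-\phi(i\omega)\simeq\frac{i\omega D}{2k}, \tag{D2}$$

where $\simeq$ means that the ratio tends to one. Equation (7) then gives

$$R(\omega)+\frac8D\simeq\frac{32k}{D^3}\sum_\gamma\frac\gamma{\omega^2+4\gamma^2}. \tag{D3}$$

A ladder of widths $\gamma=\pi^2l^2\omega_c/2$ with $l\ge1$, each occurring $m$ times, contributes

$$\frac{8mk}{3D^3\omega_c}\,\Lambda(\omega/\omega_c) \tag{D4}$$

to the right side.

### 2. The middle site

Set $J=1$ and let $\omega D\to0$. Constants $C$, and those implicit in the two-sided comparison $\asymp$, depend only on $k$.

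The zeros of $M$ divide the energy axis into two outer half lines and $D-1$ cells. Cell $l$ is $q=(\pi l+\theta)/D$ with $|\theta|\le\pi/2$, and it contains the pole $\epsilon_l$. Define

$$\hat l=\min(l,D-l),\quad v_l=2\sin\frac{\pi l}D,\quad\gamma_l=\frac{v_l^2}{kD}\asymp\frac{\hat l^2}{D^3},\quad y=\frac{E-\epsilon_l}{\gamma_l}.$$

The function $F=S-1$ vanishes at all cell boundaries. It can therefore be split into continuous pieces supported on the cells and on the outer region.

**Bounds on a cell.** From $M=-v\cot\theta$,

$$|F|^2=\frac{4v^2\cos^2\theta}{v^2\cos^2\theta+k^2\sin^2\theta},\qquad F'=2iS\,\frac{k\,(D-\cot q\sin\theta\cos\theta)}{v^2\cos^2\theta+k^2\sin^2\theta}. \tag{D5}$$

On the cell, $v\asymp v_l$ and $|\theta|\asymp v_l|y|$. The denominator is therefore at least $v_l^2(1+y^2)/C$. Also $|\cot q\sin\theta\cos\theta|\le D$, because $|\sin2qD|\le2D\sin q$. Hence

$$|F|^2+\gamma_l|F'|\le\frac C{1+y^2}. \tag{D6}$$

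The piece $F_l$ on cell $l$ thus obeys $\|F_l\|^2\le C\gamma_l$ and $\|F_l'\|^2\le C/\gamma_l$.

In the outer region, Eq. (2) shows that $M'$ is at most its value $D$ at the extreme eigenvalues. So $\chi'\le D/k$ there, and $\|F_{\rm out}'\|^2\le4\pi D/k$.

**Negligible cells.** Put $l_*=\max(1,\sqrt{\omega D^3})=o(D)$ and $X=\omega^2D^3/l_*$. The sum $\sum_l\|\nabla S_{\gamma_l}\|^2$ is $\asymp X$. Fix a small $\varepsilon>0$. The following parts of $F$ then have small $\|\nabla F\|^2$:

- The outer region gives at most $C\omega^2D=o(X)$.
- The cells with $\hat l<\varepsilon l_*$ give at most $C\sum\gamma_l\le C\varepsilon^3X$.
- The cells with $\hat l>l_*/\varepsilon$ give at most $C\omega^2\sum\gamma_l^{-1}\le C\varepsilon X$.

The corresponding terms of the resonance sum obey the same bounds.

**The remaining cells.** On these, $v_l\to0$ uniformly. For bounded $y$ we have $v/v_l\to1$ and $\theta\simeq v_ly/k$, so $M/k\to-1/y$. Equation (D5) gives $\gamma_lF'\to2i/(y+i)^2$, uniformly in $l$.

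Replace $F'$ on each of these cells by $S_{\gamma_l}'(E-\epsilon_l)$, cut off at $|y|\le Y$. By Eq. (D6), the squared norm of the resulting error in $\nabla F$ is at most

$$[o(1)+CY^{-3}]\,\omega^2\sum\gamma_l^{-1}\le[o(1)+CY^{-3}]\,CX/\varepsilon.$$

Both $\omega$ and $\gamma_l$ are negligible compared with the cell length $\asymp\hat l/D^2$. For large $D$, the moving averages of the cut-off pieces therefore have disjoint supports, and their squared norms add. Now let $D\to\infty$, then $Y\to\infty$, then $\varepsilon\to0$. The triangle inequality gives the first relation in Eq. (D2).

**The second relation.** The three bounds with $\varepsilon=1$ give $\mathrm{Re}(1-\phi)\le CX\le C(\omega D)^{3/2}$ whenever $\omega D\le1$. For larger $\omega$ the final bound is trivial. The standard truncation inequality

$$\Pr(\tau>2/\omega)\le\frac2\omega\int_0^\omega\mathrm{Re}[1-\phi(i\omega')]\,d\omega'$$

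then gives $\Pr(\tau>xD)\le Cx^{-3/2}$. Therefore

$$|1-\phi(i\omega)-i\omega\langle\tau\rangle|\le\big\langle\min(2\omega\tau,\omega^2\tau^2)\big\rangle\le C(\omega D)^{3/2}.$$

Since $\langle\tau\rangle=D/2k$, this completes the proof of Eq. (D2).

On the contributing cells, $\gamma_l\simeq4\pi^2J^2\hat l^2/kD^3$. This is a ladder with $m=2$ and $\omega_c=8J^2/kD^3$, and its tails obey the same bounds as above. Its contribution (D4) is $\asymp1/l_*\gg1/D$, so the term $8/D$ in Eq. (D3) is negligible. This proves Eq. (13).

### 3. A generic site

Now $\omega=O(L^{-3})$, and $\langle\tau^2\rangle=O(L^3)$ by Eq. (A3). The second relation in Eq. (D2) follows from $|1-\phi-i\omega\langle\tau\rangle|\le\omega^2\langle\tau^2\rangle/2$. For the first, we identify two kinds of resonance on the energy scale $L^{-3}$.

**Near nodes.** For each fixed $l\ge1$, there are $2g$ levels with $\mu n\equiv\pm lg\pmod L$. They have $p_\mu\simeq2\pi^2l^2g^2/L^3$. Neither $\mu$ nor $L-\mu$ can stay bounded along a subsequence, since the limit of $n/L$ is irrational. Hence $Lv\to\infty$ at these levels.

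For $E-e_\mu=O(L^{-3})$, the phases $q\ell_j$ then change by $o(1/L)$. In

$$M=-\frac{v\sin qL}{2\sin q\ell_1\sin q\ell_2},$$

the denominator is therefore asymptotically constant. So $M\simeq(E-e_\mu)/p_\mu$, and $S$ approaches $-S_\gamma(E-e_\mu)$ with $\gamma=kp_\mu$. This is a ladder with $m=2g$ and $\omega_c=4kg^2/L^3$.

**Band edges.** Consider the poles at $q=\pi l/\ell_j$ and $q=\pi-\pi l/\ell_j$, with $l$ fixed. By irrationality, the cotangent of the other arm stays bounded, while $v\to0$. Thus $M\simeq-c/(E-\epsilon)$, and $S$ approaches $S_\gamma(E-\epsilon)$ with $\gamma=c/k$. Each arm gives a ladder with $m=2$ and $\omega_c=4J^2/k\ell_j^3$.

**No other resonances contribute.** Summing $2\pi/\gamma$ over the three ladders gives

$$2\pi\Big[\frac{L^3}{6gk}+\frac{k(\ell_1^3+\ell_2^3)}{6J^2}\Big].$$

By Eqs. (10) and (A3), this is asymptotically the whole of $\|S'\|^2=2\pi(A/k+kB)$.

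Any finite set of these resonances is separated by distances much larger than $L^{-3}$. Choose windows of width $YL^{-3}$ around them. By weak lower semicontinuity of the $L^2$ norm, the windows asymptotically carry all but an arbitrarily small fraction of $\|S'\|^2$, once their number and $Y$ are large enough.

On the windows, enlarged by $\omega$, the rescaled integral of $|\nabla S|^2$ converges by bounded convergence along any subsequence on which $\omega L^3$ has a positive limit. Elsewhere,

$$|\nabla S(E)|^2\le\omega\int_{E-\omega}^E|S'|^2,$$

so the remainder is an arbitrarily small fraction of the total. This proves Eq. (D2) when $\omega L^3$ has a positive limit.

If $\omega L^3\to0$, the bound $\|\nabla S\|\le\omega\|S'\|$ gives the required upper estimate. By the triangle inequality, $\|\nabla S\|/\omega$ cannot increase when $\omega$ is replaced by an integer multiple. Choose the multiple so that $\omega L^3$ tends to a positive constant, and then let that constant tend to zero. This gives the matching lower estimate. Summing Eq. (D4) over the three ladders proves Eq. (25).
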